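\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{convention}{Convention}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\uV}{\mathrm{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dD}{\mathrm{D}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}
\newcommand{\low}[1]{\langle #1\rangle}

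\begin{document}

\title{Uniqueness for General Rough Differential Equations:\\ a Sharp Threshold Set by the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rough differential equation on $\RR^m$ driven by a $p$-rough path has a solution when the iterated derivatives of the vector fields along one another are of class $\cC^1_{\mathrm b}$ up to an order $n\geq\lfloor p\rfloor$. We determine, for all $p>1$ and $m\geq1$, when this hypothesis alone implies uniqueness. For rough paths with values in a general graded algebra, it does so if and only if $n\geq m(\lceil p\rceil-1)+\lfloor p\rfloor$. For weak geometric rough paths over finite dimensional spaces, it does so if and only if $n\geq m(\lceil p\rceil-1)+1$. No modulus of continuity is imposed on any derivative. The solutions then form a flow of homeomorphisms, which are $\cC^1$ diffeomorphisms when $p$ is not an integer. The dimension enters through the Borsuk--Ulam theorem. In infinite dimension, no order is high enough to ensure even existence.
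\end{abstract}

\section{Introduction}

For an ordinary differential equation (ODE), a Lipschitz vector field is enough for uniqueness. More is needed for the rough differential equations (RDE) of T.~Lyons~\cite{lyons}. If the driving path has finite $p$-variation, the classical requirement is that the vector fields be of class $\mathrm{Lip}^\gamma$ with $\gamma>p$. For $p<3$, A.~M.~Davie~\cite{davie} reached $\gamma=p$ and showed that uniqueness may fail for $\gamma<p$. P.~Friz and N.~Victoir~\cite{friz} covered $\gamma=p$ for all weak geometric rough paths.

A solution is described by a local expansion. The coefficients of this expansion are the derivatives of the vector fields $f_i$ \emph{along one another},
\begin{equation}\label{eq:fw}
 f_{iw}:=\dD f_w\cdot f_i\quad\text{for a letter $i$ and a word $w$}.
\end{equation}
It is thus natural to put the assumptions on these coefficients only. This is the point of view of A.~Lejay in~\cite{lejay}. There, the rough path $\bx$ lives in a graded algebra $\cW$ truncated at an order $n\geq\lfloor p\rfloor$, and the coefficients are gathered in a linear map $F$ from $\cW$ to the functions on the state space $\uV$. This map is \emph{Newtonian}, which means that $F[\alpha\beta]=\dD F[\beta]\cdot F[\alpha]$ for $\alpha$ in a suitable subspace. Geometric, branched~\cite{gubinelli} and aromatic rough paths are treated at once.

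The main result of~\cite{lejay} (Proposition~2 there) assumes that the coefficients are bounded, Lipschitz and $\cC^1$ up to order $n$. In finite dimension, it provides a path $y$ with
\begin{equation}\label{eq:D}
 |y_t-\phi_{t,s}(y_s)|\leq C\omega_{s,t}^{(n+1)/p},
\end{equation}
where $\omega$ controls $\bx$ and $\phi_{t,s}$ is the time-one map of the vector field $F[\log\bx_{s,t}]$. Such a path is called a \emph{D-solution}. It is not claimed to be unique.

Uniqueness is obtained in \cite[Proposition~3]{lejay} from the stable almost flows of A.~Brault and A.~Lejay~\cite{brault2}. These require a $4$-points control compatible with $\omega$, which in practice comes from a modulus of continuity of $\dD F$. The approximate flows of I.~Bailleul~\cite{bailleul} rest on a regularity condition of the same nature. H.~Kern and T.~Lyons~\cite{kern} develop a related algebraic framework for smooth vector fields on manifolds. Under assumptions on the coefficients alone, a priori bounds were proved in~\cite{lejay12} for $p<3$, and recently for all $p$ by L.~Agabiti, A.~Bonicelli and L.~Zambotti~\cite{abz}, who defer well-posedness to a later work.

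We ask whether the hypotheses of the existence theorem already imply uniqueness when $n$ is large. This cannot be deduced from the results above: even if \emph{all} the $f_w$ are $\cC^1$, the derivatives $\dD f_i$ may have an arbitrarily bad modulus of continuity (Example~\ref{ex:modulus}). The answer turns out to depend on $m:=\dim\uV$. In this article, for every $p>1$:
\begin{itemize}[noitemsep,leftmargin=2em]
\item We prove that D-solutions are unique, with no further analytic assumption and for $\cW$ of any dimension, as soon as
\[
 n\geq m(\lceil p\rceil-1)+\lfloor p\rfloor .
\]
For weak geometric rough paths over $\RR^d$, the condition $n\geq m(\lceil p\rceil-1)+1$ is enough (Theorem~\ref{thm:main}).
\item For non-integer $p$, we obtain a flow of $\cC^1$ diffeomorphisms and the rate of convergence $(n+1)/p-1$ for the associated numerical scheme.
\item We show that neither threshold can be lowered, whatever $m$ and $p$ (Theorem~\ref{thm:sharp}).
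\item We show that for $\uV=c_0$, existence may fail whatever $n$ (Corollary~\ref{cor:c0}).
\end{itemize}

The idea of the proof is the following. The Jacobian of a numerical scheme can be bounded if the matrices $\dD F[\beta]$ have a Taylor expansion along its trajectory. Such an expansion is available along a short concatenation of ODE flows. It survives when a small loop is repeated many times, at the price of $\lceil p\rceil-1$ orders. We therefore try to reach the points of the trajectory using few nested repetitions. Each time we fail, we find a family of loops with one more parameter, whose boundary moves the base point. By the Borsuk--Ulam theorem, there is no such family with $m+1$ parameters.

Selecting the most efficient directions at each scale is reminiscent of the work of A.~Nagel, E.~M.~Stein and S.~Wainger~\cite{nsw}, although we have neither smoothness nor a rank condition. The passage from a bound on the Jacobian to uniqueness is that of~\cite{davie}, and so is the observation that a logarithmic loss is affordable in a critical case.

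\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:taylor} contains the algebraic setup and the estimates on Taylor remainders. The uniqueness theorem is stated and proved in Section~\ref{sec:flow}. The counterexamples are built in Section~\ref{sec:sharp}. Section~\ref{sec:app} specializes the results to geometric and branched rough paths. A form of the Davie lemma is proved in the appendix.

\section{Taylor remainders under composition and repetition}\label{sec:taylor}

\subsection{Newtonian maps}

\begin{notation}
We fix $p>1$ and set
\[
 N:=\lfloor p\rfloor,\qquad M:=\lceil p\rceil-1,\qquad q:=N+1>p .
\]
Thus $M+1=q$, unless $p$ is an integer, in which case $M+1=p$. We also fix an integer $n\geq N$. The state space is the Euclidean space $\uV=\RR^m$.
\end{notation}

\begin{hypothesis}\label{hyp:W}
The space $\cW=\bigoplus_{j=0}^n\cW_j$ is a graded associative Banach algebra with $\cW_0=\RR1$, in which products of degree greater than $n$ vanish. Its norm satisfies $|1|=1$, $|\alpha\beta|\leq|\alpha||\beta|$ and $|\alpha|=\sum_j|\alpha^{(j)}|$, where $\alpha^{(j)}$ is the component in $\cW_j$. A graded subspace $\cL=\bigoplus_{j=1}^n\cL_j$ of $\cW$ is given.
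\end{hypothesis}

Truncations are denoted by $\alpha^{(<k)}$, $\alpha^{(\leq k)}$, $\cL_{\leq k}$, and so on. We set $\low{\alpha}:=\sum_{j=1}^N|\alpha^{(j)}|$, so that
\begin{equation}\label{eq:ideal}
 \low{\beta\alpha\beta'}\leq|\beta|\low{\alpha}|\beta'|\quad\text{when }\alpha^{(0)}=0.
\end{equation}

\begin{hypothesis}[Newtonian map]\label{hyp:F}
The map $F:\cW\to\cC^1(\uV,\uV)$ is linear, $F[1]=\id$, and
\begin{equation}\label{eq:newton}
 F[\alpha\beta]=\dD F[\beta]\cdot F[\alpha]\quad\text{for }\alpha\in\cL_i,\ \beta\in\cW_j,\ i+j\leq n.
\end{equation}
For some $\nu$, we have $\max\{\|F[\beta]\|_\infty,\lip{F[\beta]}\}\leq\nu|\beta|$ for $\beta\in\cW_j$, $1\leq j\leq n$.
\end{hypothesis}

\begin{convention}
In Sections~\ref{sec:taylor} and~\ref{sec:flow}, the constants $C,c>0$ depend only on $m,n,p,\nu$ and on the integer $\mu$ of Hypothesis~\ref{hyp:kappa} below, unless stated otherwise. A number is \emph{small} when it is below a threshold with the same dependence.
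\end{convention}

\subsection{The group of moves}

A concatenation of ODE flows has an algebraic side and an analytic side. We keep track of both.

\begin{definition}[Move]
A \emph{move} is a pair $g=(S_g,\varphi_g)$, where $S_g\in\cW$ satisfies $S_g^{(0)}=1$ and $\varphi_g$ is a $\cC^1$ diffeomorphism of $\uV$. Moves form a group for $gh:=(S_gS_h,\varphi_h\circ\varphi_g)$. It acts on the right on $\uV$ by $a\cdot g:=\varphi_g(a)$. For $\alpha\in\cL$, the move $E(\alpha)$ consists of $\exp(\alpha)$ and of the time-one map of the vector field $F[\alpha]$.
\end{definition}

For $1\leq k\leq n+1$ and $\beta\in\cW_{<k}$, the \emph{remainder of order $k$} of $g$ is
\[
 R^k_g[\beta]:=F[\beta]\circ\varphi_g-F[(S_g\beta)^{(<k)}].
\]
In particular, $R^1_g[1]=\varphi_g-\id$. By associativity,
\begin{equation}\label{eq:cocycle}
 R^k_{gh}[\beta]=R^k_h[\beta]\circ\varphi_g+R^k_g[(S_h\beta)^{(<k)}].
\end{equation}
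For $\beta\in\cW_j$ and $j<k'\leq k$, we also have
\begin{equation}\label{eq:lower}
 R^{k'}_g[\beta]=R^k_g[\beta]+\sum_{i=k'-j}^{k-j-1}F[S_g^{(i)}\beta].
\end{equation}

\begin{definition}[Gauges]
For $1\leq k\leq n$, let $\|g\|_k$ be the least $\ell\in[0,\infty]$ such that
\[
 |S_g^{(j)}|\leq\ell^j\ \text{ for }1\leq j\leq n,\qquad
 \lip{R_g^k[\beta]}\leq\ell^{k-j}|\beta|\ \text{ for }\beta\in\cW_j,\ 0\leq j<k .
\]
We also set $\|g\|^\circ_k:=\max\{\|g\|_k,\low{S_g}^{1/q}\}$.
\end{definition}

A move with $\|g\|_k^\circ\leq\ell$ should be seen as a loop of size $\ell$, since its components of degree $1,\dots,N$ are of order $\ell^q$.

\begin{lemma}\label{lem:gauge}
Let $1\leq k'\leq k\leq n$, let $\ell$ be small, and assume that $\|g\|_k,\|h\|_k\leq\ell$.
\begin{enumerate}[label=\upshape(\roman*),noitemsep]
\item $\|g\|_{k'}\leq C\ell$ and $\lip{\varphi_g-\id}\leq C\ell$.
\item $\|gh\|_k\leq C\ell$ and $\|g^{-1}\|_k\leq C\ell$.
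\item If $\low{S_g-S_h}\leq\ell^q$, then $\|gh^{-1}\|_k^\circ\leq C\ell$. If $\|g\|^\circ_k\leq\ell$, then $\|g^{-1}\|_k^\circ\leq C\ell$ and $\|hgh^{-1}\|^\circ_k\leq C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) follows from \eqref{eq:lower}, its second part being the case $k'=1$. As $\ell$ is small, we get
\begin{equation}\label{eq:bilip}
 \lip{\varphi_g-\id}\leq\tfrac12\quad\text{and}\quad
 \tfrac12|a-a'|\leq|a\cdot g-a'\cdot g|\leq2|a-a'| .
\end{equation}
The components of degree $j$ of $S_gS_h$ and of $S_g^{-1}$ are bounded by $C\ell^j$. Point (ii) then follows from \eqref{eq:cocycle} and from its consequence
$R^k_{g^{-1}}[\beta]=-R^k_g[(S_g^{-1}\beta)^{(<k)}]\circ\varphi_g^{-1}$.
Point (iii) follows from (ii) and \eqref{eq:ideal}.
\end{proof}

A family of moves $v\mapsto G(v)$ is called \emph{continuous} if $v\mapsto a\cdot G(v)$ is continuous for each $a\in\uV$. Among families that satisfy \eqref{eq:bilip}, continuity is preserved by products and inverses.

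\subsection{The Taylor formula}

The next lemma is a version of the Taylor formula with remainder of~\cite{lejay}. Given an integer $1\leq\kappa\leq N$, we use the $\nu$-Lipschitz function
\[
 \sigma(a):=\sup\{|F[\alpha](a)|:\alpha\in\cL_{\leq\kappa},\ |\alpha|\leq1\}.
\]

\begin{lemma}\label{lem:taylor}
Let $g$ be a product of at most $C$ moves $E(\alpha)$, each with $|\alpha^{(i)}|\leq\ell^i$ for all $i$, where $\ell\leq C$. Let $\beta\in\cW_j$ and $0\leq j<k\leq n+1$. Then
\begin{enumerate}[label=\upshape(\roman*),noitemsep]
\item $\|R_g^k[\beta]\|_\infty\leq C\ell^{k-j}|\beta|$.
\end{enumerate}
If moreover all the $\alpha$ belong to $\cL_{\leq\kappa}$, then
\begin{enumerate}[label=\upshape(\roman*),noitemsep,start=2]
\item $|R_g^k[\beta](a)|\leq C\ell^{k-j}|\beta|\sigma(a)$ for $a\in\uV$;
\item $\|g\|_k\leq C\ell$, provided that $k\leq n-\kappa+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
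Assume first that $g=E(\alpha)$. Let $z_u$ solve $\dot z=F[\alpha](z)$ with $z_0=a$, and set $\beta_u:=(\exp((1-u)\alpha)\beta)^{(<k)}$. We differentiate $u\mapsto F[\beta_u](z_u)$. Since $\dot\beta_u=-(\alpha\beta_u)^{(<k)}$, the terms of degree less than $k$ cancel by \eqref{eq:newton}, and
\[
 R^k_g[\beta](a)=\sum_{i'<k\leq i+i'}\int_0^1\big(\dD F[\beta_u^{(i')}]\cdot F[\alpha^{(i)}]\big)(z_u)\vd u .
\]
In each term, $|\alpha^{(i)}||\beta_u^{(i')}|\leq C\ell^{k-j}|\beta|$. This gives (i).

Let $\alpha\in\cL_{\leq\kappa}$. By the Gronwall lemma, $\sigma(z_u)\leq C\sigma(a)$ and $a\mapsto z_u$ is $C$-Lipschitz. The first bound gives (ii). Under the condition in (iii), each non-zero term has $i+i'\leq\kappa+k-1\leq n$. The integrand is then $F[\alpha^{(i)}\beta_u^{(i')}](z_u)$, whose Lipschitz norm in $a$ is at most $C\ell^{k-j}|\beta|$.

The three estimates pass to products by \eqref{eq:cocycle} and the same Gronwall bounds.
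\end{proof}

\subsection{Repeating a loop}

Repetition amplifies the displacement of a loop. It costs $M$ orders in the Taylor expansion, however many repetitions are made.

\begin{lemma}\label{lem:power}
Let $M<k\leq n$ and $\|g\|^\circ_k\leq\ell$. Let $K\geq1$ be an integer and let $L$ be small, with
\begin{equation}\label{eq:budget}
 K\ell^q\leq L^q\quad\text{and}\quad K\ell^{M+1}\leq L .
\end{equation}
Then $\|g^K\|^\circ_{k-M}\leq CL$, and $|a\cdot g^K-a|\geq\frac K2|a\cdot g-a|$ for all $a\in\uV$.
\end{lemma}

\begin{proof}
Since $\ell\leq L$, we have $K|S_g^{(i)}|\leq K\ell^{\max(i,q)}\leq L^{\max(i,q)}$ for $i\geq1$. By the binomial formula,
\begin{equation}\label{eq:Spower}
 |(S_g^r)^{(i)}|\leq CL^{\max(i,q)}\quad\text{for }0\leq r\leq K,\ i\geq1 .
\end{equation}
As $k,q\geq M+1$, \eqref{eq:lower} with $k'=1$ gives $\lip{\varphi_g-\id}\leq C\ell^{M+1}\leq CL/K$. Hence $\lip{\varphi_g^r}\leq2$ for $r\leq K$.

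Set $k':=k-M$ and let $\beta\in\cW_j$ with $j<k'$. Then $K\ell^{k-j}=K\ell^{M+1}\ell^{k'-j-1}\leq L^{k'-j}$. So \eqref{eq:lower} yields
\[
 K\lip{R_g^{k'}[\beta]}\leq CL^{k'-j}|\beta| .
\]
Iterating \eqref{eq:cocycle},
\[
 R^{k'}_{g^K}[\beta]=\sum_{r=0}^{K-1}R_g^{k'}\big[(S_g^{K-1-r}\beta)^{(<k')}\big]\circ\varphi_g^r .
\]
By \eqref{eq:Spower}, each term has a Lipschitz norm at most $CK^{-1}L^{k'-j}|\beta|$. This proves the first claim.

The steps $v_r:=a\cdot g^{r+1}-a\cdot g^r$ satisfy $|v_{r+1}-v_r|\leq CLK^{-1}|v_r|$. Thus $|v_r-v_0|\leq(e^{CL}-1)|v_0|\leq|v_0|/2$ for $r<K$. Summing over $r$ gives the second claim.
\end{proof}

\section{Uniqueness and flows}\label{sec:flow}

\subsection{Rough paths and D-solutions}

A \emph{control} is a continuous, super-additive function $\omega_{s,t}\geq0$ of $0\leq s\leq t\leq T$ which vanishes on the diagonal.

\begin{hypothesis}\label{hyp:x}
The $\cW$-valued family $\bx$ satisfies $\bx^{(0)}_{s,t}=1$ and $\bx_{r,s}\bx_{s,t}=\bx_{r,t}$. For a control $\omega$, $|\bx_{s,t}^{(j)}|\leq\omega_{s,t}^{j/p}$ for $1\leq j\leq n$. Finally, $\log\bx_{s,t}\in\cL$.
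\end{hypothesis}

Hypotheses~\ref{hyp:W}--\ref{hyp:x} are what we retain from the assumptions of \cite[Proposition~2]{lejay}. We set $\phi_{t,s}(a):=a\cdot E(\log\bx_{s,t})$. A \emph{D-solution} is a continuous path that satisfies \eqref{eq:D} for all $s\leq t$ and some constant. For a partition $\pi$ of $[s,t]$, we denote by $\phi^\pi_{t,s}$ the composition of the maps $\phi$ along $\pi$.

The following facts are essentially known \cite{davie,brault1,lejay}. They are proved in Appendix~\ref{sec:davie}.

\begin{proposition}\label{prop:exist}
Assume Hypotheses~\ref{hyp:W}--\ref{hyp:x}.
\begin{enumerate}[label=\upshape(\roman*),noitemsep]
\item A continuous path $y$ is a D-solution if and only if $|y_t-F[\bx_{s,t}](y_s)|\leq\widetilde\omega_{s,t}^{\theta}$ for some control $\widetilde\omega$ and some $\theta>1$. In this case, \eqref{eq:D} holds for $\omega_{s,t}\leq1$ with a constant that depends only on $n,p,\nu$.
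\item Along partitions whose mesh tends to $0$, the trajectories of $\phi^\pi$ from a given point have a subsequence converging to a D-solution. The D-solutions starting from a compact set form a compact set.
\end{enumerate}
\end{proposition}

Our threshold involves the largest degree of the generators needed to write $\bx$.

\begin{hypothesis}\label{hyp:kappa}
For some integers $1\leq\kappa\leq N$ and $\mu\geq1$, there are continuous $\cL_{\leq\kappa}$-valued families $\alpha^1,\dots,\alpha^\mu$ such that $|(\alpha^i_{s,t})^{(j)}|\leq\mu\omega_{s,t}^{j/p}$ and
\[
 \big(\exp(\alpha^1_{s,t})\cdots\exp(\alpha^\mu_{s,t})\big)^{(\leq N)}=\bx_{s,t}^{(\leq N)}.
\]
\end{hypothesis}

This is no restriction, as the first part of the next lemma shows. The second part is the usual proof of Chow's theorem.

\begin{lemma}\label{lem:chow}
Hypothesis~\ref{hyp:kappa} always holds with $\kappa=N$. It holds with a given $\kappa$ if $\cL$ is a Lie algebra generated by finitely many homogeneous elements of degree at most $\kappa$.
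\end{lemma}

\begin{proof}
For the first claim, take $\alpha^1_{s,t}:=(\log\bx_{s,t})^{(\leq N)}$ and let the other $\alpha^i$ vanish.

For the second, we work modulo the degrees above $N$. Take a basis of $\cL_{\leq N}$ made of iterated brackets of generators. Let $\gamma$ be such a bracket, of degree $j$, and let $u\in\RR$. Let $c_\gamma(u)$ be the corresponding iterated group commutator, in which a generator $e$ of degree $i$ is replaced by $\exp(|u|^{i/j}e)$, the sign of $u$ being put on the first generator. Then $\log c_\gamma(u)$ equals $u\gamma$ plus terms of higher degree. So the $\gamma$-coordinate of $\log\prod_{\gamma'}c_{\gamma'}(u_{\gamma'})$ is $u_\gamma$ plus a continuous function of the $u_{\gamma'}$ of lower degree. Hence $(u_\gamma)\mapsto\prod c_\gamma(u_\gamma)$ is a homeomorphism onto $\exp(\cL)$, and it commutes with dilations. It remains to apply its inverse to $\bx_{s,t}$.
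\end{proof}

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp:W}--\ref{hyp:kappa} and
\begin{equation}\label{eq:threshold}
 n\geq m(\lceil p\rceil-1)+\kappa .
\end{equation}
\begin{enumerate}[label=\upshape(\roman*)]
\item For each $s\in[0,T]$ and $a\in\uV$, there is exactly one D-solution $t\mapsto\Phi_{t,s}(a)$ on $[s,T]$ that starts from $a$. The maps $\Phi_{t,s}$ form a flow of homeomorphisms, and $\phi^\pi_{t,s}(a)\to\Phi_{t,s}(a)$ as the mesh of $\pi$ tends to $0$.
\item If $p$ is not an integer, each $\Phi_{t,s}$ is a $\cC^1$ diffeomorphism and
\begin{equation}\label{eq:lipflow}
 \lip{\Phi_{t,s}-F[\bx_{s,t}]}\leq C\omega_{s,t}^{q/p}\quad\text{when $\omega_{s,t}$ is small}.
\end{equation}
Moreover, $\|\phi^\pi_{t,s}-\Phi_{t,s}\|_\infty\leq C\max_{[r,r']\in\pi}\omega_{r,r'}^{(n+1)/p-1}$, where this last constant also depends on $\omega_{0,T}$.
\end{enumerate}
\end{theorem}

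\begin{remark}
If $p$ is an integer and $n\geq mp+\kappa$, then (ii) applies with any exponent in $(p,p+1)$ in place of $p$.
\end{remark}

The rest of this section is devoted to the proof.

\subsection{A dyadic scheme}

It suffices to work on an interval $[s,t]$ for which $\omega_{s,t}$ is small. We take $u\mapsto\omega_{s,u}+\varepsilon(u-s)$ as a new time, with $\varepsilon>0$ arbitrarily close to $0$. By super-additivity, we may thus assume that
\[
 \omega_{s,t}=t-s\ \text{ on }[0,T],\quad\text{with $T$ small}.
\]

\begin{notation}
We set $k_i:=(m+1-i)M+1$ for $1\leq i\leq m$, so that $k_{i+1}=k_i-M$ and $k_m=M+1$. We also set $\Gamma_{s,t}:=E(\alpha^1_{s,t})\cdots E(\alpha_{s,t}^\mu)$.
\end{notation}

Condition \eqref{eq:threshold} reads $k_1\leq n-\kappa+1$. The moves $\Gamma_{r,s}\Gamma_{s,t}$ and $\Gamma_{r,t}$ have the same algebraic part up to degree $N$. Hence Lemma~\ref{lem:taylor} gives
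\begin{gather}
 \|\Gamma_{s,t}\|_{k_1}\leq C(t-s)^{1/p},\qquad|a\cdot\Gamma_{s,t}-a|\leq C(t-s)^{1/p}\sigma(a),\label{eq:G1}\\
 |a\cdot\Gamma_{r,s}\Gamma_{s,t}-a\cdot\Gamma_{r,t}|\leq C(t-r)^{q/p}\sigma(a).\label{eq:G2}
\end{gather}

Fix an integer $\Lambda\geq1$. No constant will depend on it. The letters $I,J$ denote dyadic subintervals of $[0,T]$ of generation at most $\Lambda$. Those of generation $\Lambda$ are called \emph{elementary}. The two halves of $I$ are $I^-$ and $I^+$, and $\ell_I:=|I|^{1/p}$.

For two points $s\leq t$ of the finest grid, let $\Psi_{s,t}$ be the ordered product of the moves $\Gamma$ over the elementary intervals of $[s,t]$. We fix an arbitrary $y_0\in\uV$ and define a continuous path $y$ by
\[
 y_\tau:=y_s\cdot\Gamma_{s,\tau}\quad\text{for $\tau$ in an elementary interval $[s,t]$}.
\]

\begin{definition}[Admissible interval]
The interval $I$ is \emph{admissible} if $p$ is not an integer, or if $p$ is an integer and $\Lambda\ell_I^{p-1}\leq1$.
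\end{definition}

Subintervals of admissible intervals are admissible. We shall use three times the following observation. Let $u_I,d_I\geq0$ satisfy $u_I\leq d_I$ for elementary $I\subset J$, and $u_I\leq(1+C\ell_I^{1/2})(u_{I^-}+u_{I^+})+d_I$ for the other $I\subset J$. Since $\ell_I$ decreases geometrically with the generation,
\begin{equation}\label{eq:iterate}
 u_J\leq C\sum_{I\subset J}d_I .
\end{equation}
Note also that $\sum_{I\subset J}\ell_I^q\leq C\ell_J^q$.

\subsection{Tracks and frames}

We have no bound on the gauge of $\Psi_{s,t}$ that is uniform in $\Lambda$. We look for moves of bounded gauge that have the same effect on the single point $y_s$.

\begin{definition}[Track]
A \emph{track} on $I=[s,t]$, of order $k$ and size $\ell$, is a continuous family $(\tau(u),A(u))_{u\in[0,1]}$ of times in $I$ and of moves such that $\tau(0)=s$, $\tau(1)=t$, $A(0)=1$ and
\[
 \|A(u)\|_k\leq\ell,\qquad\low{S_{A(u)}-\bx_{s,\tau(u)}}\leq\ell^q .
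\]
Its \emph{error} is $\max_u|y_s\cdot A(u)-y_{\tau(u)}|$. The function $\tau$ need not be monotone.
\end{definition}

Let $A^\pm$ be tracks on $I^\pm$, of order $k$, small size $\ell$ and errors $e^\pm$. Their \emph{concatenation} is $A^-(u)$ followed by $A^-(1)A^+(u)$. By Lemma~\ref{lem:gauge} and \eqref{eq:ideal}, it is a track on $I$ of order $k$ and size $C\ell$, with an error at most
\begin{equation}\label{eq:concat}
 (1+C\ell)(e^-+e^+).
\end{equation}

\begin{definition}[Frame]
An \emph{$i$-frame} at $a\in\uV$, of order $k$, size $\ell$ and width $\delta\geq0$, is a continuous family of moves $(G(v))_{v\in\overline\Omega}$, where $\Omega$ is a bounded, symmetric, open neighborhood of $0$ in $\RR^i$, such that
\begin{gather*}
 G(0)=1,\qquad G(-v)=G(v)^{-1},\qquad\|G(v)\|_k^\circ\leq\ell,\\
 |a\cdot G(v)-a|\geq\delta\quad\text{for }v\in\partial\Omega .
\end{gather*}
\end{definition}

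The constant family $G=1$ is a frame of width $0$. The next lemma is the place where the value of the dimension is used.

\begin{lemma}\label{lem:BU}
There is no $(m+1)$-frame of small size and positive width.
\end{lemma}

\begin{proof}
The Borsuk--Ulam theorem \cite[\S4]{deimling} states that if $\Omega$ is a bounded, symmetric, open neighborhood of $0$ in $\RR^{m+1}$, then any continuous map from $\partial\Omega$ to $\RR^m$ takes the same value at two opposite points. So there is $v\in\partial\Omega$ such that $g:=G(v)$ satisfies $a\cdot g=a\cdot g^{-1}$. Call this point $a'$. The map $\varphi_g-\id$ equals $a'-a$ at $a$ and $a-a'$ at $a'$. By \eqref{eq:bilip}, $2|a'-a|\leq\frac12|a'-a|$. Hence $a\cdot g=a$.
\end{proof}

We now come to the key step. Suppose that we have a short track and a more accurate, but longer, one. We try to correct the first with a frame so as to match the second. If this is impossible, the obstruction is a frame with one more parameter.

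\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $I=[s,t]$ and $a:=y_s$. Let $0<\ell\leq\ell'$ be small, and let $e,e_B,\varepsilon>0$ with $e_B+\varepsilon\leq e$. Assume that we are given, all of order $k$,
\begin{itemize}[noitemsep]
\item a track $A$ on $I$ of size $\ell$ and error less than $e$;
\item an $i$-frame $G$ at $a$ of size $\ell$ and width $10e$;
\item a track $B$ on $I$ of size $\ell'$ and error less than $e_B$.
\end{itemize}
Then at least one of the following objects exists, again of order $k$:
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item a track on $I$ of size $C\ell$ and error at most $e_B+\varepsilon$;
\item an $(i+1)$-frame at $a$ of size $C\ell'$ and width $\varepsilon/8$.
\end{enumerate}
\end{lemma}

It is essential that the size in (a) does not depend on $\ell'$.

\begin{proof}
We first synchronize the two tracks. The mountain climbing theorem \cite{whittaker,gpy} states that if $\tau_1,\tau_2:[0,1]\to[s,t]$ are continuous, piecewise linear, and go from $s$ to $t$, then $\tau_1\circ u_1=\tau_2\circ u_2$ for some continuous $u_1,u_2:[0,1]\to[0,1]$ fixing $0$ and $1$. We apply it to piecewise linear approximations of the two time functions. After reparametrization, the times of $A$ and $B$ are then as close as we wish. Since $y$ and $\bx$ are continuous, we may assume, with $\tau$ the time of $A$, that
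\[
 |a\cdot B(u)-y_{\tau(u)}|\leq e_B\quad\text{and}\quad\low{S_{B(u)}-\bx_{s,\tau(u)}}\leq2(\ell')^q .
\]

Let $\Omega$ be the domain of $G$. For $u\in[0,1]$ and $v\in\overline\Omega$, set
\[
 H(u,v):=G(v)A(u)B(u)^{-1}\quad\text{and}\quad H(-u,-v):=H(u,v)^{-1}.
\]
The two definitions agree for $u=0$. Thus $H$ is continuous on $[-1,1]\times\overline\Omega$, $H(0,0)=1$, and $\|H\|_k^\circ\leq C\ell'$ by Lemma~\ref{lem:gauge}. The function
\[
 \delta(u,v):=\max\{|a\cdot H(u,v)-a|,\ |a\cdot H(u,v)^{-1}-a|\}
\]
is continuous and even. By \eqref{eq:bilip}, $\delta\leq2|a\cdot H-a|$ and
\begin{equation}\label{eq:gap}
 |a\cdot G(v)A(u)-a\cdot B(u)|\leq2\delta(u,v)\quad\text{for }u\geq0 .
\end{equation}
For $v\in\partial\Omega$, we have $|a\cdot G(v)A(u)-a\cdot A(u)|\geq5e$, while $|a\cdot A(u)-a\cdot B(u)|\leq2e$. Hence
\begin{equation}\label{eq:lateral}
 \delta\geq3e/2>\varepsilon/4\quad\text{on }[-1,1]\times\partial\Omega .
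\end{equation}

Let $\Omega'$ be the connected component of the origin in the open set
\[
 \{(u,v)\in(-1,1)\times\Omega:\delta(u,v)<\varepsilon/4\}.
\]
It is bounded and symmetric. If $\delta\geq\varepsilon/4$ on $\partial\Omega'$, then the restriction of $H$ to $\overline{\Omega'}$ is the frame in (b).

Otherwise, $\delta<\varepsilon/4$ at some point of $\partial\Omega'$. This point cannot lie in $(-1,1)\times\Omega$, for it would then belong to $\Omega'$. By \eqref{eq:lateral} and symmetry, we may take it in $\{1\}\times\Omega$. It is joined to the origin by a path in $[-1,1]\times\Omega$ along which $\delta<\varepsilon/4$. We keep the part of this path that follows its last visit to $\{u=0\}$. We obtain a path $(u_r,v_r)_{r\in[0,1]}$ with $u_0=0$, $u_1=1$ and $u_r\geq0$. Set
\[
 \tau'(r):=\tau(u_r)\quad\text{and}\quad A'(r):=G(v_0)^{-1}G(v_r)A(u_r).
\]
Then $A'(0)=1$. By Lemma~\ref{lem:gauge} and \eqref{eq:ideal}, $(\tau',A')$ is a track of size $C\ell$. As $|a\cdot G(v_0)^{-1}-a|\leq\delta(0,v_0)<\varepsilon/4$, the point $a\cdot A'(r)$ is within $\varepsilon/2$ of $a\cdot G(v_r)A(u_r)$. By \eqref{eq:gap}, the latter is within $\varepsilon/2$ of $a\cdot B(u_r)$. The error is thus at most $e_B+\varepsilon$, which gives (a).
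\end{proof}

\begin{proposition}\label{prop:track}
On each admissible interval $I$, there are tracks of order $M+1$ and size $C\ell_I$ whose error is arbitrarily close to $0$.
\end{proposition}

\begin{proof}
We prove the following statement by induction on $i=1,\dots,m$. The threshold on $T$ is lowered finitely many times along the way.

\smallskip
\noindent$(\mathrm P_i)$ \emph{There is a constant $C_i$ such that each admissible $I=[s,t]$ carries tracks of order $k_i$ and size $C_i\ell_I$ and, if $e_I$ is the infimum of their errors, there is an $i$-frame at $y_s$ of order $k_i$, size $C_i\ell_I$ and width $20e_I$.}

\smallskip
This statement remains true when $C_i$ is increased. By \eqref{eq:G1}, we may always assume that $(\tau,\Gamma_{s,\tau})_{\tau\in I}$ is one of these tracks. Then $e_I=0$ for elementary $I$.

\smallskip
\emph{Step 1: proof of $(\mathrm P_1)$.}
Let $u_I$ be the error of the track $(\tau,\Gamma_{s,\tau})$. It vanishes for elementary $I$. By \eqref{eq:G2},
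\[
 u_I\leq(1+C\ell_I)(u_{I^-}+u_{I^+})+C\ell_I^q\sigma(y_s).
\]
With \eqref{eq:iterate}, \eqref{eq:G1} and the Lipschitz continuity of $\sigma$, we get
\[
 u_I\leq C\ell_I^q\max_{\tau\in I}\sigma(y_\tau)\leq C\ell_I^q(\sigma(y_s)+u_I).
\]
As $\ell_I$ is small, $e_I\leq u_I\leq C\ell_I^q\sigma(y_s)$.

Choose $\alpha\in\cL_{\leq\kappa}$ with $|\alpha|\leq1$ and $|F[\alpha](y_s)|\geq\sigma(y_s)/2$. For a constant $C'\geq1$, set $G(v):=E(C'\ell_I^qv\alpha)$, $v\in[-1,1]$. By Lemma~\ref{lem:taylor}(iii), this is a $1$-frame of order $k_1$ and size $CC'\ell_I$. Since $F[\alpha]$ is Lipschitz, it has width $C'\ell_I^q\sigma(y_s)/4$ when $C'\ell_I$ is small. We conclude by taking $C'$ large.

\smallskip
\emph{Step 2: a defect produces a frame.}
Assume $(\mathrm P_i)$. Let $C_i':=CC_i$, with $C\geq1$ the constant of Lemma~\ref{lem:dichotomy}(a). Let $e'_I\leq e_I$ be the infimum of the errors of the tracks on $I$ of order $k_i$ and size $C_i'\ell_I$. For elementary $I$, we have $e'_I=0$ and we set $d_I:=0$. For the other admissible $I$, we set
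\[
 d_I:=\max\{0,\ e'_I-(1+C\ell_I)(e'_{I^-}+e'_{I^+})\},
\]
where $1+C\ell_I$ bounds the factor in \eqref{eq:concat} for these tracks. By \eqref{eq:iterate},
\begin{equation}\label{eq:defects}
 e'_J\leq C\sum_{I\subset J}d_I\quad\text{for admissible }J .
\end{equation}

Suppose that $d_I>0$. Concatenation gives a track $B$ on $I$ of size $C\ell_I$ and error less than $e_B:=e'_I-2d_I/3$. We apply Lemma~\ref{lem:dichotomy} with $\ell:=C_i\ell_I$, $e:=2e_I$ and $\varepsilon:=d_I/3$, the track $A$ and the frame $G$ being given by $(\mathrm P_i)$. Case (a) is ruled out by the definition of $e'_I$, since $e_B+\varepsilon<e'_I$. Therefore, writing $I=[r,r']$,
\begin{equation}\label{eq:newframe}
 \text{there is an $(i+1)$-frame at $y_r$ of order $k_i$, size $C\ell_I$ and width $d_I/24$.}
\end{equation}

If $i=m$, this contradicts Lemma~\ref{lem:BU}. So all the $d_I$ vanish, and $e'_J=0$ by \eqref{eq:defects}. Since $k_m=M+1$, the proposition follows from $(\mathrm P_m)$.

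\smallskip
\emph{Step 3: proof of $(\mathrm P_{i+1})$ for $i<m$.}
By Lemma~\ref{lem:gauge}(i), the tracks that define $e'_J$ are also of order $k_{i+1}$ and size $C\ell_J$. It is thus enough to find, for an admissible $J=[s,t]$, an $(i+1)$-frame at $y_s$ of order $k_{i+1}$, size $C\ell_J$ and width $20e'_J$. We may assume that $e'_J>0$.

For a non-elementary $I\subset J$ with $|I|=2^{-j}|J|$, so that $0\leq j<\Lambda$, set
\[
 K_I:=\big\lceil2^j\min\{2^{j(q/p-1)},\Lambda\}\big\rceil .
\]
Then
\begin{equation}\label{eq:K}
 \sum_I\frac1{K_I}\leq\sum_{j<\Lambda}\Big(2^{-j(q/p-1)}+\frac1\Lambda\Big)\leq C,\qquad
 K_I\ell_I^q\leq2\ell_J^q,\qquad K_I\ell_I^{M+1}\leq2\ell_J .
\end{equation}
For non-integer $p$, the third inequality follows from the second. For integer $p$, it holds because $K_I\ell_I^p\leq2\Lambda\ell_J^p$ and $J$ is admissible.

By \eqref{eq:defects} and \eqref{eq:K}, some $I=[r,r']\subset J$ satisfies $K_Id_I\geq ce'_J$. Let $G$ be the frame given by \eqref{eq:newframe} for this interval, and let $K:=C''K_I$ for a large integer constant $C''$. By \eqref{eq:K}, condition \eqref{eq:budget} holds with $L=C\ell_J$. Lemma~\ref{lem:power} shows that $v\mapsto G(v)^K$ is an $(i+1)$-frame at $y_r$ of order $k_{i+1}$ and size $C\ell_J$. Its width $Kd_I/48$ is at least $41e'_J$ if $C''$ is large enough.

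It remains to carry this frame to $y_s$. A track on $J$ with an error at most $2e'_J$ passes through the time $r$. This gives a move $A$ with $\|A\|_{k_{i+1}}\leq C\ell_J$ such that $a':=y_s\cdot A$ satisfies $|a'-y_r|\leq2e'_J$. By the first inequality in \eqref{eq:bilip}, $G^K$ has width $40e'_J$ at $a'$. By the second one and Lemma~\ref{lem:gauge}(iii), $v\mapsto AG(v)^KA^{-1}$ is a frame at $y_s$ of order $k_{i+1}$, size $C\ell_J$ and width $20e'_J$.
\end{proof}

\subsection{The Jacobian of the scheme}

For $I=[s,t]$, we consider the matrices
\[
 Z_I:=\dD\varphi_{\Psi_{s,t}}(y_s)\quad\text{and}\quad P_I:=\dD F[\bx^{(\leq M)}_{s,t}](y_s).
\]
The chain rule gives $Z_I=Z_{I^+}Z_{I^-}$, and $|P_I-\id|\leq C\ell_I$.

\begin{lemma}\label{lem:jacobian}
Let $J$ be admissible. Then $|Z_J-P_J|\leq C\ell_J^q$ if $p$ is not an integer, and $|Z_J-P_J|\leq C\ell_J$ if $p$ is an integer.
\end{lemma}

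\begin{proof}
Let $I=[s,t]$ be admissible. By Proposition~\ref{prop:track}, there are moves $g$ with $\|g\|_{M+1}\leq C\ell_I$, $\low{S_g-\bx_{s,t}}\leq C\ell_I^q$, and $y_s\cdot g$ arbitrarily close to $y_t$. Let $\beta\in\cW_j$ with $j\leq M$. Differentiating $R_g^{M+1}[\beta]$ at $y_s$, we get
\[
 \big|\dD F[\beta](y_s\cdot g)\,\dD\varphi_g(y_s)-\dD F[(\bx_{s,t}\beta)^{(\leq M)}](y_s)\big|\leq C\ell_I^{M+1-j}|\beta| .
\]
For $\beta=1$, this reads $|\dD\varphi_g(y_s)-P_I|\leq C\ell_I^{M+1}$. So we may replace $\dD\varphi_g(y_s)$ by $P_I$. We then let $y_s\cdot g$ tend to $y_t$. As $\dD F[\beta]$ is continuous,
\[
 \big|\dD F[\beta](y_t)P_I-\dD F[(\bx_{s,t}\beta)^{(\leq M)}](y_s)\big|\leq C\ell_I^{M+1-j}|\beta| .
\]
We apply this on $I^-$, with $\beta$ running over the components of degree at most $M$ of the increment of $\bx$ on $I^+$. Since $\bx$ is multiplicative,
\[
 |P_{I^+}P_{I^-}-P_I|\leq C\ell_I^{M+1}.
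\]

Set $u_I:=|Z_I-P_I|$. For elementary $I$, \eqref{eq:G1} gives $u_I\leq C\ell_I^{M+1}$. For the others,
\[
 u_I\leq(1+C\ell_I)(u_{I^-}+u_{I^+})+u_{I^-}u_{I^+}+C\ell_I^{M+1}.
\]
Assume inductively that $u_I\leq\ell_I^{1/2}$ for all $I\subsetneq J$. Then \eqref{eq:iterate} applies, and $u_J\leq C\sum_{I\subset J}\ell_I^{M+1}$. For non-integer $p$, this sum is at most $C\ell_J^q$. For integer $p$, it is at most $(\Lambda+1)\ell_J^p\leq2\ell_J$. In both cases $u_J\leq\ell_J^{1/2}$, which closes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

As $y_0$ is arbitrary and moves are invertible, $y_s$ is an arbitrary point of $\uV$. So Lemma~\ref{lem:jacobian} gives $\lip{\varphi_{\Psi_{s,t}}}\leq1+C\ell_J$ for each admissible $J=[s,t]$.

Let now $s\leq t$ be any two points of the grid. If $p$ is not an integer, we split $[s,t]$ into dyadic intervals, at most two of each generation. This yields
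\begin{equation}\label{eq:UL}
 \lip{\varphi_{\Psi_{s,t}}}\leq C .
\end{equation}
If $p$ is an integer and $\Lambda$ is large, the elementary intervals are admissible and $[0,T]$ is not. The largest value $L$ of $\ell_J$ for an admissible $J$ then satisfies $L^{1-p}\leq2\Lambda$. We split $[s,t]$ into at most $TL^{-p}$ intervals of this generation and at most two of each later one. This yields
\[
 \lip{\varphi_{\Psi_{s,t}}}\leq C\exp(CTL^{1-p})\leq Ce^{CT\Lambda}.
\]

\emph{Uniqueness.}
Let $z$ be a D-solution with $z_0=a$. By Proposition~\ref{prop:exist}(i) and Lemma~\ref{lem:taylor}(i), $|z_{r'}-z_r\cdot\Gamma_{r,r'}|\leq C(r'-r)^{q/p}$. For a point $t$ of the grid, we sum over the elementary intervals $[r,r']\subset[0,t]$:
\begin{equation}\label{eq:fan}
 |z_t-a\cdot\Psi_{0,t}|\leq\sum|z_{r'}\cdot\Psi_{r',t}-z_r\cdot\Gamma_{r,r'}\Psi_{r',t}|
 \leq C2^{-\Lambda(q/p-1)}\max_{r'}\lip{\varphi_{\Psi_{r',t}}}.
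\end{equation}
Since $T$ is small, the right-hand side tends to $0$ as $\Lambda\to\infty$, in both cases. Thus $z_T$ is determined by $a$. In the original time, this proves uniqueness on every interval of small control, hence on every interval.

\emph{The flow.}
Existence, continuity in $a$ and the convergence of $\phi^\pi$ now follow from Proposition~\ref{prop:exist}(ii). The flow property follows from uniqueness. The reversed family $\bx_{T-t,T-s}^{-1}$ satisfies Hypotheses~\ref{hyp:x} and~\ref{hyp:kappa} for a multiple of the reversed control. Its D-solutions are the D-solutions for $\bx$ run backward. Its flow therefore provides a continuous inverse of $\Phi_{t,s}$. This proves (i).

\emph{Regularity.}
Assume that $p$ is not an integer, so that $M=N$. Letting $\Lambda\to\infty$ in Lemma~\ref{lem:jacobian} for $J=[0,T]$ gives \eqref{eq:lipflow}.

Fix $j$, and consider the ordered product of the $P_I$ over the intervals of generation $j\leq\Lambda$. Write $P_I=Z_I+(P_I-Z_I)$ and expand. By \eqref{eq:UL}, any product of consecutive $Z_I$ has a norm at most $C$. Hence
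\[
 \Big|\prod_IP_I-Z_{[0,T]}\Big|\leq C\Big(\exp\Big(C\sum_I\ell_I^q\Big)-1\Big)\leq C2^{-j(q/p-1)}.
\]
For fixed $j$, the product $\prod_IP_I$ converges as $\Lambda\to\infty$, locally uniformly in $y_0$, by \eqref{eq:fan}. So $\dD\varphi_{\Psi_{0,T}}$ is a Cauchy sequence for the locally uniform convergence, and $\Phi_{T,0}$ is $\cC^1$. By time reversal, so is its inverse.

Finally, \eqref{eq:lipflow} and the flow property bound $\lip{\Phi_{t,s}}$ in terms of $\omega_{0,T}$. Telescoping as in \eqref{eq:fan}, with $\Phi$ in place of $\Psi$, we get $\|\phi^\pi_{t,s}-\Phi_{t,s}\|_\infty\leq C\sum_{[r,r']\in\pi}\omega_{r,r'}^{(n+1)/p}$. This gives the rate of convergence.\qed

\section{Optimality of the threshold}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $p>1$, $m\geq1$, $1\leq\kappa\leq N$ and $N\leq n<m(\lceil p\rceil-1)+\kappa$. There are $\cW$, $F$ and $\bx$ that satisfy Hypotheses~\ref{hyp:W}--\ref{hyp:kappa}, and two D-solutions starting from $0\in\RR^m$ which differ at all positive times. The algebra $\cW$ is a truncated free algebra on $m+1$ letters, and each $\dD F[\beta]$ is uniformly continuous. For $\kappa=1$, $\bx$ is a weak geometric $p$-rough path over $\RR^{m+1}$.
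\end{theorem}

As in Davie's example~\cite{davie}, the driving path resonates with the vector fields on a sequence of scales. Here the resonance is passed down a chain: each coordinate switches on and off the motion of the next one. A fast oscillation of the first coordinate is then detected by the last one only after many differentiations.

Write $M=(b-1)\kappa+\kappa'$ with $b\geq1$ and $1\leq\kappa'\leq\kappa$. Let $\cW$ be the free algebra on a letter $e_0$ of degree $\kappa$ and letters $e_1,\dots,e_m$ of degree $\kappa'$, truncated at degree $n$, with the $\ell^1$ norm. Let $\cL$ be the Lie algebra generated by these letters. If a word of degree at most $n$ contains $l_0$ times the letter $e_0$ and $l$ other letters, then
\begin{equation}\label{eq:count}
 l\geq m\implies l_0\leq(b-1)l .
\end{equation}
Indeed, its degree would otherwise be at least $\kappa+lM>n$.

\subsection{The vector fields}

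We fix functions in $\cC^\infty_{\mathrm c}(\RR)$ as follows.
\begin{itemize}[noitemsep]
\item For $1\leq j<m$, $h_j(0)=0$ and $h_j(1)=1$.
\item $h_m(z)=z$ on $[0,1/4]$ and $h_m=0$ on $[1,5/4]$.
\item $\chi$ is supported in $(-3,3)$, and $\chi^{(b-1)}=h_1$ on $[-2,2]$.
\item $\psi$ is supported in $(-1,1)$, and $\psi(z)=z^{b-1}/(b-1)!$ on $[-1/2,1/2]$.
\end{itemize}
For $k\geq k_0$, with $k_0$ large, we set
\[
 r_k:=2^{-k-2},\quad\eta_k:=r_k^{n+2},\quad\rho_k:=2^{-k^2},\quad\epsilon_{j,k}:=\rho_k^{1+(j-1)(n+1)} .
\]
In this section, $y_1,\dots,y_m$ are the coordinates of $\RR^m$, and constants do not depend on $k$. The slabs $\Sigma_k:=\{|y_1-2^{-k}|\leq r_k\}$ are disjoint. On $\Sigma_k$, we use the coordinates
\[
 z_1:=(y_1-2^{-k})/\rho_k\quad\text{and}\quad z_j:=y_j/\epsilon_{j,k}\ \text{ for }j\geq2 .
\]
Let $f_0:=\partial_{y_1}$ on $\RR^m$. With $j^+:=\min(j+1,m)$, we define on $\Sigma_k$
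\begin{align*}
 f_1&:=\eta_k\rho_k^{b-1}\chi(z_1)\,\partial_{z_{1^+}},\\
 f_j&:=\eta_kr_k^{b-1}\psi\Big(\frac{y_1-2^{-k}}{r_k}\Big)h_j(z_j)\,\partial_{z_{j^+}}\quad\text{for }2\leq j\leq m,
\end{align*}
and we let $f_1,\dots,f_m$ vanish outside the slabs. These fields are smooth on $\{y_1\neq0\}$. There, for a word $w=e_{i_1}\cdots e_{i_r}$, we let $X_w$ be the differential operator $f_{i_1}\cdots f_{i_r}$ and we set $F[w]:=X_w\id$.

\begin{lemma}\label{lem:fields}
The functions $F[w]$ extend to $\RR^m$ and define a map that satisfies Hypothesis~\ref{hyp:F}. Their derivatives are uniformly continuous.
\end{lemma}

\begin{proof}
The powers of $e_0$ cause no difficulty. Let $w$ be another word of degree at most $n$. Then $F[w]$ is supported in the interior of the slabs. We claim that
\begin{equation}\label{eq:slab}
 |\dD F[w]|\leq C2^{-k}\quad\text{on }\Sigma_k .
\end{equation}

The entry $\partial_{y_i}F[w]^j$ equals $(\epsilon_{j,k}/\epsilon_{i,k})\partial_{z_i}X_wz_j$. For $j<m$, the function $X_wz_j$ depends only on $z_1,\dots,z_{j-1}$. So only the entries with $i<j$ and the entry $i=j=m$ have to be considered.

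Assume that $w$ does not contain $e_1$. In the variables $(y_1,z_2,\dots,z_m)$, the coefficients of $f_2,\dots,f_m$ have $\cC^{n+1}$ norms at most $C\eta_kr_k^{-n-1}=Cr_k$. Hence $X_wz_j$ has a $\cC^1$ norm at most $Cr_k$ in these variables. Since $\epsilon_{j,k}\leq\epsilon_{i,k}\leq1$ for $i\leq j$, \eqref{eq:slab} follows.

Assume now that $w$ contains $e_1$. Then $X_wz_j$ is supported in $\{|z_1|\leq3\}$. On this set, $f_0=\rho_k^{-1}\partial_{z_1}$. Each other field is $\eta_k\rho_k^{b-1}$ times a field that does not depend on $k$ in the coordinates $z$ and is bounded with all its derivatives. With $l_0$ and $l\geq1$ as in \eqref{eq:count},
\[
 |\partial_{z_i}X_wz_j|\leq C\eta_k\rho_k^{(b-1)l-l_0}.
\]
For $i<j$, we conclude from $\epsilon_{j,k}/\epsilon_{i,k}\leq\rho_k^{n+1}$ and $l_0\leq n$.

For $i=j=m$, it is enough by \eqref{eq:count} to show that $\partial_{z_m}X_wz_m\neq0$ forces all of $e_1,\dots,e_m$ to occur in $w$. This is clear for $m=1$, so let $m\geq2$. The last letter of $w$ must be $e_m$: any other field maps $z_m$ to a function of $z_1,\dots,z_{m-1}$, and all the fields preserve this class of functions. Next, $f_1$ annihilates the functions that do not depend on $z_2$. For $2\leq j<m$, a dependence on $z_j$ can be created only by $f_j$, and only from a function that depends on $z_{j+1}$. So $e_2,\dots,e_{m-1}$ all occur. This proves \eqref{eq:slab}.

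As $F[w]$ vanishes on $\partial\Sigma_k$, it is also bounded by $C2^{-k}$ on $\Sigma_k$. Thus $F[w]$ is the sum of a series that converges in $\cC^1_{\mathrm b}(\RR^m)$, and each term has bounded second derivatives. Identity \eqref{eq:newton} holds on $\{y_1\neq0\}$, since Lie brackets of smooth vector fields are first order operators. It extends to $\RR^m$ by continuity.
\end{proof}

Set $\widetilde e_0:=e_0$ and $\widetilde e_j:=\mathrm{ad}_{e_0}^{b-1}e_j$ for $j\geq1$. The latter elements have degree $M$, and $F[\widetilde e_j]=\partial_{y_1}^{b-1}f_j$. Therefore,
\begin{equation}\label{eq:effective}
 F[\widetilde e_j]=\eta_kh_j(z_j)\,\partial_{z_{j^+}}\quad\text{on }\Sigma_k\cap\{|z_1|\leq2\},\quad1\leq j\leq m .
\end{equation}

\subsection{The driving path}

We construct a path $\xi=(\xi^0,\dots,\xi^m)$, piecewise linear away from $t=0$, to drive the ODE
\begin{equation}\label{eq:ode}
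 \mathrm dy=\sum_{j=0}^mF[\widetilde e_j](y)\vd\xi^j .
\end{equation}

Fix $k$. For $j\geq1$, let $P_j(u)$ be the segment along which $\xi^j$ increases by $u/\eta_k$. Let $Q_1$ be the segment along which $\xi^0$ increases by $\rho_k$. Products of paths are concatenations and inverses are time reversals. Given integers $K_1,\dots,K_m$, define
\[
 Q_{j+1}:=\big(Q_j\,P_j(1/K_j)\,Q_j^{-1}\,P_j(-1/K_j)\big)^{K_j}\quad\text{for }1\leq j<m .
\]
From a point where $z_1=\dots=z_{j-1}=0$, the path $Q_j^{\pm1}$ adds $\pm1$ to $z_j$ and restores the other coordinates. This follows by induction from \eqref{eq:effective}, since $h_j(0)=0$ and $h_j(1)=1$.

Let $D_k:=\log(\epsilon_{m,k}/\epsilon_{m,k+1})\leq Ck$. \emph{Stage $k$} is the closed path
\[
 \big(P_m(D_k/K_m)\,Q_m\,P_m(-D_k/K_m)\,Q_m^{-1}\big)^{K_m}.
\]
Start it from $z=(0,\dots,0,\zeta)$ with $0\leq\zeta\leq e^{-D_k}/4$. Each segment $P_m(D_k/K_m)$ multiplies $z_m$ by $e^{D_k/K_m}$. Each segment $P_m(-D_k/K_m)$ is run while $z_m\in[1,5/4]$, and has no effect. So stage $k$ fixes $z=0$ and sends $(0,\dots,0,e^{-D_k}/4)$ to $(0,\dots,0,1/4)$. All the $z_j$ stay in $[0,2]$ along both trajectories. In the coordinate $y_m$, their distance grows from $\epsilon_{m,k+1}/4$ to $\epsilon_{m,k}/4$.

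We now choose the $K_j$. Fix $p'\in(1,2)$ with $p'\leq p/M$. The number of occurrences of $Q_j^{\pm1}$ in stage $k$ is $R_j$, where $R_m=2K_m$ and $R_j=2K_jR_{j+1}$. For $j\geq1$, the component $\xi^j$ makes $R_j$ monotone runs between two levels at a distance at most $D_k/(\eta_kK_j)$. The $p'$-th power of its $p'$-variation is thus at most
\[
 2R_{j+1}K_j^{1-p'}(D_k/\eta_k)^{p'},\quad\text{with }R_{m+1}:=1 .
\]
We take successively for $K_m,K_{m-1},\dots,K_1$ the least integers that make these quantities at most $2^{-k}$. They are all bounded by $2^{Ck}$. The total variation of $\xi^0$ during the stage is then $R_1\rho_k\leq2^{Ck-k^2}\leq2^{-k}$, if $k_0$ is large enough.

Let $T:=2^{-k_0}$. On $[2^{-k-1},2^{-k}]$, the path $\xi$ first increases $\xi^0$ by $2^{-k-1}$ and then performs stage $k$. It extends continuously to $t=0$. Summing over $k$, we see that $\xi^0$ has bounded variation and that $\xi^1,\dots,\xi^m$ have finite $p'$-variation.

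\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $p'<2$, the iterated integrals of $\xi$ are defined as Young integrals. We set
\[
 \bx_{s,t}:=1+\sum_{r\geq1}\ \sum_{j_1,\dots,j_r}\widetilde e_{j_1}\cdots\widetilde e_{j_r}\int_{s<t_1<\dots<t_r<t}\mathrm d\xi^{j_1}_{t_1}\cdots\mathrm d\xi^{j_r}_{t_r}.
\]
This is a finite sum. The family $\bx$ is multiplicative and $\log\bx_{s,t}\in\cL$, by the corresponding properties of the signature of $\xi$. Consider the control
\[
 \omega_{s,t}:=\|\xi^0\|_{1\text{-var},[s,t]}+\sum_{j\geq1}\|\xi^j\|^{p'}_{p'\text{-var},[s,t]} .
\]
By Young's inequality, an iterated integral with $l_0$ indices equal to $0$ and $l$ other indices is at most $C\omega_{s,t}^{l_0+l/p'}$. It contributes to the degree $\kappa l_0+Ml\leq p(l_0+l/p')$. So Hypothesis~\ref{hyp:x} holds for a multiple of $\omega$. Hypothesis~\ref{hyp:kappa} holds by Lemma~\ref{lem:chow}.

On $[\varepsilon,T]$ with $\varepsilon>0$, the path $\xi$ is Lipschitz. There, $\omega_{s,t}=O(t-s)$ and
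\[
 \bx_{s,t}=1+\sum_j(\xi^j_t-\xi^j_s)\widetilde e_j+O((t-s)^2).
\]
By Proposition~\ref{prop:exist}(i), the D-solutions on $[\varepsilon,T]$ are exactly the solutions of \eqref{eq:ode}, and they satisfy \eqref{eq:D} with a constant that does not depend on $\varepsilon$.

The first segment of $[2^{-k-1},2^{-k}]$ translates the center of $\Sigma_{k+1}$ to that of $\Sigma_k$. So the trajectories described above fit together. They form two solutions $\underline y$ and $\overline y$ of \eqref{eq:ode} on $(0,T]$, which share their first $m-1$ coordinates and satisfy $\underline y_m<\overline y_m$. Both tend to $0$ as $t\to0$. By continuity, they are D-solutions on $[0,T]$.
\end{proof}

\subsection{Infinite dimensional state spaces}

For vector fields that are only H\"older continuous, the failure of existence in Banach spaces is inherited from ODE; see the discussion in~\cite{boutaib}. A product construction in the spirit of J.~Dieudonn\'e~\cite{dieudonne} shows that it also occurs for Lipschitz Newtonian maps of any order. In particular, the assumption of finite dimension in \cite[Proposition~2]{lejay} has to bear on $\uV$ rather than on $\cW$.

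\begin{corollary}\label{cor:c0}
Let $p>1$, $n\geq\lfloor p\rfloor$ and $\uV=c_0$. There are a finite dimensional truncated tensor algebra $\cW$, a map $F$ and a weak geometric $p$-rough path that satisfy Hypotheses~\ref{hyp:W}--\ref{hyp:x}, together with a starting point from which there is no D-solution on any interval $[0,\varepsilon]$.
\end{corollary}

\begin{proof}
Take the above example with $\kappa=1$ and $m\geq2$ such that $mM\geq n$. The space of convergent sequences in $\RR^m$ is isomorphic to $c_0$. Let $F$ act on it term by term. By Lemma~\ref{lem:fields}, Hypothesis~\ref{hyp:F} holds.

Suppose that $(y^i)_{i\geq1}$ is a D-solution whose $i$-th term starts from $(0,\dots,0,(-1)^i/i)$. Each $y^i$ solves \eqref{eq:ode} for $t>0$. For $j<m$, the derivative of the $j$-th coordinate depends only on the previous ones. By induction and continuity at $t=0$, the first $m-1$ coordinates of $y^i$ are those of $\underline y$. The last coordinates of $y^i$, $\underline y$ and $\overline y$ then solve the same scalar Lipschitz ODE for $t>0$, so they cannot cross. Hence $y^i_m>\overline y_m$ for even $i$ and $y^i_m<\underline y_m$ for odd $i$. At any positive time, the sequence $(y^i)$ fails to converge, which is a contradiction.
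\end{proof}

\section{Application to geometric and branched rough paths}\label{sec:app}

Let $f_1,\dots,f_d$ be vector fields on $\RR^m$, and define $f_w$ by \eqref{eq:fw}. Let $\bx$ be a weak geometric $p$-rough path over $\RR^d$. Following~\cite{davie}, a solution of $\mathrm dy=f(y)\vd\bx$ is a continuous path such that
\[
 \Big|y_t-y_s-\sum_{1\leq|w|\leq N}f_w(y_s)\bx_{s,t}^w\Big|\leq\widetilde\omega_{s,t}^\theta
\]
for some control $\widetilde\omega$ and some $\theta>1$.

\begin{corollary}\label{cor:geometric}
Let $n:=m(\lceil p\rceil-1)+1$. If $f_w$ is $\cC^1$ for all $|w|\leq n$, then there is at most one solution from each starting point. If in addition these $f_w$ are bounded and Lipschitz, all the conclusions of Theorem~\ref{thm:main} hold. For $d\geq m+1$, uniqueness may fail if $n$ is replaced by any smaller integer $n'\geq\lfloor p\rfloor$.
\end{corollary}

\begin{proof}
Multiply the $f_i$ by a smooth cutoff function. The new iterated derivative along a word $w$ is a polynomial in the components of the $f_v$, $|v|\leq|w|$, with smooth and compactly supported coefficients. So we may assume that the $f_w$ are bounded and Lipschitz.

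Let $\cW$ be the tensor algebra truncated at degree $n$, and let $\cL$ be the Lie algebra generated by $\RR^d$. By the Lyons extension theorem \cite{lyons,friz}, $\bx$ extends to a family that satisfies Hypothesis~\ref{hyp:x}. Hypothesis~\ref{hyp:kappa} holds with $\kappa=1$.

The map given by $F[1]:=\id$ and $F[w]:=f_w$ satisfies \eqref{eq:newton} for $\alpha\in\cW_1$. We check it for an iterated bracket $\gamma$ of degree $j$. For $u>0$, let $g_u$ be the product of moves that corresponds to the commutator $c_\gamma(u)$ in the proof of Lemma~\ref{lem:chow}. Then $S_{g_u}=1+u\gamma+o(u)$. Lemma~\ref{lem:taylor}(i), applied with $\cW_1$ in place of $\cL$, gives
\[
 F[\beta](a\cdot g_u)=F[\beta](a)+uF[\gamma\beta](a)+o(u)\quad\text{for }\beta\in\cW_{\leq n-j}.
\]
For $\beta=1$, this is $a\cdot g_u=a+uF[\gamma](a)+o(u)$. The chain rule yields $F[\gamma\beta]=\dD F[\beta]\cdot F[\gamma]$.

By Proposition~\ref{prop:exist}(i), solutions and D-solutions coincide. Theorems~\ref{thm:main} and~\ref{thm:sharp} apply.
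\end{proof}

For a Young equation on $\RR^m$, that is for $1<p<2$, the threshold is thus $m+1$. For $2<p\leq3$, it is $2m+1$.

\begin{example}\label{ex:modulus}
Let $h\in\cC_{\mathrm c}^\infty(\RR\times(1,2))$ be non-zero and let $\eta_k\to0$. On $\RR^2$, set
\[
 f_1:=\partial_{y_1}\quad\text{and}\quad f_2:=\sum_{k\geq1}\eta_k2^{-k}h(y_1,2^ky_2)\,\partial_{y_2}.
\]
If $w$ contains the letter $2$, then $f_w=O(\eta_k2^{-k})$ and $\dD f_w=O(\eta_k)$ on the strip $1\leq2^ky_2\leq2$. So every $f_w$ is $\cC^1$, and Corollary~\ref{cor:geometric} applies for all $p$. Yet $\dD f_2$ violates any prescribed modulus of continuity when $\eta_k$ decreases slowly enough. Conversely, fields of class $\mathrm{Lip}^p$ need not satisfy the assumption of the corollary. Our criterion and the classical one are therefore complementary.
\end{example}

For branched rough paths, we take for $\cW$ the span of the forests with the associative Grossman--Larson product, and for $\cL$ the span of the trees. The map $F$ sends a tree to its elementary differential and vanishes on forests with several trees. Then \eqref{eq:newton} is the usual rule for grafting. Whenever Hypothesis~\ref{hyp:F} holds for the trees with at most $m(\lceil p\rceil-1)+\lfloor p\rfloor$ vertices, Theorem~\ref{thm:main} gives uniqueness and a flow. The same holds for the aromatic rough paths of~\cite{lejay}, with $\cL$ spanned by the aromatic forests with one root and $\cW$ the algebra they generate. Theorem~\ref{thm:sharp} shows that this order is optimal among all graded algebras. We do not claim that it is optimal for these two particular ones.

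\appendix

\section{A Davie lemma}\label{sec:davie}

The following variant of the lemma of~\cite{davie} allows an error at each step.

\begin{lemma}\label{lem:davie}
Assume Hypotheses~\ref{hyp:W}--\ref{hyp:x}. Let $\pi$ be a partition of $[s,t]$, with $\omega_{s,t}\leq1$, and let $(y_r)_{r\in\pi}$ be points of $\uV$. Set $U_{r,r'}:=|y_{r'}-\phi_{r',r}(y_r)|$. Then, for a constant $C$ depending only on $n,p,\nu$,
\[
 U_{s,t}\leq C\omega_{s,t}^{(n+1)/p}+C\sum_{[r,r']\in\pi}U_{r,r'} .
\]
\end{lemma}

\begin{proof}
Set $\theta:=(n+1)/p>1$. By Lemma~\ref{lem:taylor}(i) with $k=n+1$, both $\phi_{t,s}$ and $\phi_{t,r}\circ\phi_{r,s}$ are within $C\omega_{s,t}^\theta$ of $F[\bx_{s,t}]$. By the Gronwall lemma, $\lip{\phi_{t,s}}\leq1+C\omega_{s,t}^{1/p}$. By super-additivity, there are successive points $r<r'$ of $\pi$ with $\omega_{s,r},\omega_{r',t}\leq\omega_{s,t}/2$. Then
\[
 U_{s,t}\leq(1+C\omega_{s,t}^{1/p})(U_{s,r}+U_{r,r'}+U_{r',t})+C\omega_{s,t}^\theta .
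\]
We repeat this on the two outer intervals until they are reduced to points. At the $j$-th round, there are at most $2^j$ intervals, each of control at most $2^{-j}\omega_{s,t}$. The result follows since $\prod_j(1+C2^{-j/p})$ and $\sum_j2^{j(1-\theta)}$ are finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
As $\|\phi_{t,s}-F[\bx_{s,t}]\|_\infty\leq C\omega_{s,t}^{(n+1)/p}$, a D-solution satisfies the condition in (i). Conversely, under this condition the sum in Lemma~\ref{lem:davie} tends to $0$ with the mesh of $\pi$. This proves (i).

For a trajectory of $\phi^\pi$, this sum vanishes. So \eqref{eq:D} holds for $s,t\in\pi$ with $\omega_{s,t}\leq1$, and $|y_t-y_s|\leq C\omega_{s,t}^{1/p}$ there. By (i), the same bounds hold for all D-solutions. Point (ii) follows from the Arzel\`a--Ascoli theorem and the continuity of $(s,t,a)\mapsto\phi_{t,s}(a)$.
\end{proof}

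\begin{thebibliography}{99}

\bibitem{abz} L.~Agabiti, A.~Bonicelli and L.~Zambotti, \emph{Remainders of generalised Taylor expansions and a priori bounds for rough differential equations}, arXiv:2607.18635 (2026).

\bibitem{bailleul} I.~Bailleul, \emph{Flows driven by rough paths}, Rev. Mat. Iberoam. 31 (2015); arXiv:1203.0888.

\bibitem{boutaib} Y.~Boutaib, L.~G.~Gyurk\'o, T.~Lyons and D.~Yang, \emph{Dimension-free Euler estimates of rough differential equations}, arXiv:1307.4708.

\bibitem{brault1} A.~Brault and A.~Lejay, \emph{The non-linear sewing lemma I: weak formulation}, Electron. J. Probab. 24 (2019); arXiv:1810.11987.

\bibitem{brault2} A.~Brault and A.~Lejay, \emph{The non-linear sewing lemma II: Lipschitz continuous formulation}, J. Differential Equations 293 (2021); arXiv:1810.11988.

\bibitem{davie} A.~M.~Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2007); arXiv:0710.0772.

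\bibitem{deimling} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{dieudonne} J.~Dieudonn\'e, \emph{Deux exemples singuliers d'\'equations diff\'erentielles}, Acta Sci. Math. (Szeged) 12 (1950).

\bibitem{friz} P.~Friz and N.~Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{gpy} J.~E.~Goodman, J.~Pach and C.~K.~Yap, \emph{Mountain climbing, ladder moving, and the ring-width of a polygon}, Amer. Math. Monthly 96 (1989).

\bibitem{gubinelli} M.~Gubinelli, \emph{Ramification of rough paths}, J. Differential Equations 248 (2010).

\bibitem{kern} H.~Kern and T.~Lyons, \emph{Flow techniques for non-geometric RDEs on manifolds}, arXiv:2310.13556.

\bibitem{lejay12} A.~Lejay, \emph{Global solutions to rough differential equations with unbounded vector fields}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012.

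\bibitem{lejay} A.~Lejay, \emph{Constructing general rough differential equations through flow approximations}, arXiv:2006.10309, version of December 2021.

\bibitem{lyons} T.~Lyons, \emph{Differential equations driven by rough signals}, Rev. Mat. Iberoamericana 14 (1998).

\bibitem{nsw} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields I: basic properties}, Acta Math. 155 (1985).

\bibitem{whittaker} J.~V.~Whittaker, \emph{A mountain-climbing problem}, Canad. J. Math. 18 (1966).

\end{thebibliography}

\end{document}
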